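\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\6}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf Extension of positive forms\\[2mm] on hypercomplex manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $(M,I,J,K)$ be a hypercomplex manifold, and $\eta$ a weakly positive,
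$\6$-closed $(2p,0)$-form defined outside of a closed set $Z$. We give
short, self-contained proofs of two theorems of Verbitsky. If $Z$ is a
complex subvariety of codimension $>2p$, then $\eta$ is locally integrable
(Sibony's lemma). If $Z$ is complete pluripolar and $\eta$ is locally
integrable, then the extension of $\eta$ by zero is $\6$-closed (the
Skoda--El Mir theorem). Both follow from a pointwise Cauchy--Schwarz
inequality and one integration by parts in a coordinate ball. The argument
works for all $p$, and needs no hyperk\"ahler metric, no condition on
holonomy, and no compactness of $Z$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hypercomplex manifolds and positive forms}

Three integrable complex structures $I,J,K$ with $IJ=-JI=K$ make a manifold
$M$ {\bf hypercomplex}. A Riemannian metric preserved by all three is
{\bf quaternionic Hermitian}; such metrics always exist, by averaging. When
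one of them is K\"ahler for $I$, $J$ and $K$, the manifold is
{\bf hyperk\"ahler}. We write $\dim_\R M=4n$. Hodge types, holomorphic
functions, subvarieties and plurisubharmonicity refer to $I$, unless
another structure is named.

Let $J$ act on 1-forms by $\xi\mapsto\xi\circ J^{-1}$, and on all forms
multiplicatively. It exchanges the types $(a,b)$ and $(b,a)$. Therefore
\[ \alpha^*:=J\bar\alpha \]
is an antilinear, multiplicative map which preserves types. On 1-forms,
$\xi^{**}=-\xi$.

\begin{definition}[\cite{AV}]
A smooth $(2p,0)$-form $\eta$ is {\bf weakly positive} if $\eta^*=\eta$ and
\[ \eta(x_1,J\bar x_1,\dots,x_p,J\bar x_p)\geq0
\quad\text{for all } x_1,\dots,x_p\in T^{1,0}M. \]
It is {\bf closed} if $\6\eta=0$.
\end{definition}

Such forms take the place of the closed positive $(p,p)$-forms of complex
geometry. In \cite{V3}, Verbitsky carried two classical extension theorems
over to this setting. They are the analytic input to his work \cite{V1} on
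stability of direct images of hyperholomorphic bundles.

\subsection{Two extension theorems}

\begin{theorem}[Sibony's lemma]\label{sibony}
Let $M$ be a hypercomplex manifold, $Z\subset(M,I)$ a closed complex
subvariety with $\codim_\C Z>2p$, and $\eta$ a closed, weakly positive
$(2p,0)$-form on $M\setminus Z$. Then $\eta$ is integrable near each point
of $Z$.
\end{theorem}

\noindent{\bf Proof:} See Section \ref{sec-sibony}.

\medskip

For $M$ hyperk\"ahler and $Z$ compact, this is \cite[Theorem 1.2]{V3}. (We
refer to the arXiv version, where the proof is written out for $p=1$.) The
usual complex-analytic proof uses slicing, which is not available here. The
proof in \cite{V3} relies instead on \cite{V2}, where strictly
$\omega^q$-plurisubharmonic functions are constructed around the whole of
the singular variety $Z$. Their Hessians are then converted to
$(2,0)$-forms by a comparison of eigenvalues.

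We do not need that construction. If the set $B$ of points where $\eta$
fails to be integrable is non-empty, then near {\em one} of its points it
lies in a coordinate subspace $\{z'=0\}$ of codimension $2p+1$. At that
point the polynomial $A|z'|^2-|z|^2$ serves as a barrier, and gives a
contradiction. The idea of testing a blow-up set against a local barrier
is taken from White's work on minimal varieties
\cite[Theorem 1.1 and Section 4]{W}. Estimating the mass of a positive
current by partially convex functions, and cutting off a pluripolar set by
its potential, are familiar methods in complex analysis
(\cite{Sib}, \cite{FS}, \cite{DEE}).

\medskip

A closed set $Z$ is {\bf complete pluripolar} if locally
$Z=\phi^{-1}(-\infty)$, with $\phi\not\equiv-\infty$ plurisubharmonic. A
nowhere dense subvariety $\{f_1=\dots=f_m=0\}$ is an example, with
$\phi=\log\sum|f_i|^2$.

\begin{theorem}[Skoda--El Mir theorem]\label{sem}
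Let $M$ be a hypercomplex manifold, $Z\subset(M,I)$ a closed complete
pluripolar set, and $\eta$ a closed, weakly positive $(2p,0)$-form on
$M\setminus Z$, integrable near each point of $Z$. Then the current
$\tilde\eta$ obtained by extending $\eta$ by zero satisfies
$\6\tilde\eta=0$.
\end{theorem}

\noindent{\bf Proof:} See Section \ref{sec-sem}.

\medskip

For manifolds with holonomy in $SL(n,\mathbb H)$, this is
\cite[Theorems 1.3 and 6.3]{V3}. There the quaternionic Dolbeault complex
is used to turn $\eta$ into a closed positive $(n+p,n+p)$-form, and the
classical theorem (\cite{Sk}, \cite{E}) is applied to it. We use neither.
The two inequalities that prove Theorem \ref{sibony} are also all that is
needed to run Sibony's cut-off argument on $\eta$ itself (\cite{Sib}; see
also \cite[Theorem 1.18]{D} and \cite[Section 2]{DS}).

Apart from Stokes' theorem, the proofs use three textbook facts. The
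singular locus of a subvariety is a subvariety of smaller dimension. The
function $\log\sum|f_i|^2$ is plurisubharmonic for holomorphic $f_i$. The
convolution of a plurisubharmonic function $\phi$ with a radial mollifier
is smooth, plurisubharmonic and $\geq\phi$.

\section{A Cauchy--Schwarz inequality for positive forms}

For $p=n$ both theorems are trivial: in the first $Z$ is empty, and in the
second $\6\tilde\eta$ has type $(2n+1,0)$. From now on, $q:=n-p\geq1$.

Fix any quaternionic Hermitian metric. At each point, $\Lambda^{1,0}$ has
orthonormal bases of the form $e_1,e_1^*,\dots,e_n,e_n^*$, which we call
{\bf adapted}. The dual basis has the form
$x_1,J\bar x_1,\dots,x_n,J\bar x_n$. The $(2,0)$-form
\[ \Omega:=\sum_i e_i\wedge e_i^* \]
is independent of the adapted basis, because $\Omega(x,J\bar y)$ is the
Hermitian product of $x,y\in T^{1,0}M$. It need not be closed. We orient
$M$ by $\Vol:=\frac1{n!}\Omega^n\wedge\bar\Omega^n$, and use $\Vol$ to
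identify forms of top degree with functions.

Given a $(2p,0)$-form $\eta$ and a $(1,0)$-form $\xi$, put
\[ \Psi:=\Omega^{q-1}\wedge\bar\Omega^n,\qquad
   H(\xi):=\eta\wedge\xi\wedge\xi^*\wedge\Psi. \]
The positivity of $\eta$ will be used only through the next lemma.

\begin{lemma}\label{cs}
If $\eta$ is weakly positive, then $H$ is a semi-positive Hermitian form on
$\Lambda^{1,0}$, and
\[ |\eta\wedge\xi|^2\leq C\,|\eta|\,H(\xi), \]
with $C$ depending only on $n$.
\end{lemma}

\begin{proof}
Write $P(\xi_1,\dots,\xi_q):=\eta\wedge\xi_1\wedge\xi_1^*\wedge\dots\wedge
\xi_q\wedge\xi_q^*\wedge\bar\Omega^n$. In any adapted basis,
\[ P(e_1,\dots,e_q)=\eta(x_{q+1},J\bar x_{q+1},\dots,x_n,J\bar x_n)\geq0. \]
Expanding $\Omega^{q-1}$ writes $H(e_1)$ as a sum of such terms, so
$H(e_1)\geq P(e_1,\dots,e_q)\geq 0$. Every unit covector can serve as
$e_1$, hence $H\geq0$.

If the $2q$ covectors $\xi_j,\xi_j^*$ are dependent, then
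$P(\xi_1,\dots,\xi_q)=0$. Otherwise, the Gram--Schmidt process gives an
adapted basis with $\xi_j\equiv t_je_j$ modulo the $e_i,e_i^*$, $i<j$,
where $0<t_j\leq|\xi_j|$ and $\xi_1=t_1e_1$. Then
$P(\xi_1,\dots,\xi_q)=t_1^2\cdots t_q^2\,P(e_1,\dots,e_q)$. In both cases,
\begin{equation}\label{P}
0\leq P(\xi_1,\dots,\xi_q)\leq H(\xi_1)\,|\xi_2|^2\cdots|\xi_q|^2 .
\end{equation}

Take unit covectors $\zeta,\xi_2,\dots,\xi_q$, and let
$\sigma=\xi_2\wedge\xi_2^*\wedge\dots\wedge\xi_q\wedge\xi_q^*$. By
\eqref{P}, the Cauchy--Schwarz inequality applies to the Hermitian form
$P(\,\cdot\,,\xi_2,\dots,\xi_q)$, and gives
\[ |\eta\wedge\xi\wedge\zeta^*\wedge\sigma\wedge\bar\Omega^n|^2
   \leq H(\xi)H(\zeta)\leq C\,|\eta|\,H(\xi). \]
By polarization, the forms $\xi\wedge\xi^*$ span $\Lambda^{2,0}$ over $\C$.
Therefore the forms $\zeta^*\wedge\sigma$ span $\Lambda^{2q-1,0}$. This
space is dual to $\Lambda^{2p+1,0}$, which contains $\eta\wedge\xi$, and
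the lemma follows.
\end{proof}

\section{A Chern--Levine--Nirenberg inequality}

Let $Z\subset M$ be closed, and $\eta$ a closed, weakly positive
$(2p,0)$-form on $M\setminus Z$. Integrals involving $\eta$ are always
taken over the complement of $Z$.

The operator $\6_J:=J\bar\6J^{-1}$ is an odd derivation of type $(1,0)$.
Since $J^{-1}\eta=\bar\eta$, we have $\6_J\eta=J\,\overline{\6\eta}=0$. For
a real $C^2$-function $f$, define
\[ Lf:=\eta\wedge\6\6_Jf\wedge\Psi. \]

\begin{lemma}\label{L}
On $M\setminus Z$, the function $Lf$ is real, and the following hold.
\begin{description}
\item[(i)] $Lf\geq0$ if $f$ is plurisubharmonic.
\item[(ii)] $L|z_j|^2=H(dz_j)$ for holomorphic coordinates $z_j$.
\item[(iii)] $L\chi(f)=\chi'(f)\,Lf+\chi''(f)\,H(\6f)$ for
$\chi\in C^2(\R)$.
\end{description}
\end{lemma}

\begin{proof}
As $J$ is integrable, the form $d(dz_k^*)=dJd\bar z_k$ has type $(1,1)$
with respect to $J$, so it is $J$-invariant. With respect to $I$ it has no
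$(0,2)$-part, because $dz_k^*$ has type $(1,0)$. By $J$-invariance it has
no $(2,0)$-part either, that is,
\begin{equation}\label{closed}
\6(dz_k^*)=0.
\end{equation}
Now $\6_Jf=\sum_k\frac{\6f}{\6\bar z_k}\,dz_k^*$, and therefore
\[ Lf=\sum_{j,k}\frac{\6^2f}{\6z_j\6\bar z_k}\;
   \eta\wedge dz_j\wedge dz_k^*\wedge\Psi. \]
This is the ordinary complex Hessian of $f$, contracted with the matrix of
the semi-positive form $H$. All the assertions follow.
\end{proof}

By a {\bf coordinate ball} we mean the ball $D=\{|z|<1\}$ of a holomorphic
chart defined around $\bar D$. We write $D':=\{|z|<1/2\}$. The following
estimate is of Chern--Levine--Nirenberg type (compare
\cite[Lemma 7.11]{AV}).

\begin{proposition}\label{cln}
For each coordinate ball $D$ there is a constant $C_0>0$ such that
\[ \int_{D'}Lh\leq C_0\int_Dh\,|\eta| \]
for all $h\in C^2(D)$ which vanish near $Z\cap D$ and satisfy $h\geq0$,
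$Lh\geq0$.
\end{proposition}

\begin{proof}
Let $\beta$ be a compactly supported $(2n-1,2n)$-form. Then
$\6\beta=d\beta$. Also $\6_J\beta=d(J^{-1}\beta)$, because $J$ acts
trivially in top degree. So Stokes' theorem applies to both $\6$ and
$\6_J$.

Fix a smooth $\theta\geq0$ with compact support in $D$, equal to $1$ on
$D'$, and put $\gamma:=\eta\wedge\theta\Psi$. The supports of $h$ and
$\theta$ meet in a compact subset of $D\setminus Z$. Integrating by parts
twice and using $\6\eta=\6_J\eta=0$, we get
\[ \int\theta\,Lh=\int\6\6_Jh\wedge\gamma=\int\6_Jh\wedge\6\gamma
   =-\int h\,\eta\wedge\6_J\6(\theta\Psi). \]
The form $\6_J\6(\theta\Psi)$ is bounded and does not depend on $h$.
\end{proof}

\section{Sibony's lemma on hypercomplex manifolds}\label{sec-sibony}

\begin{proof}[Proof of Theorem \ref{sibony}]
Let $B\subset Z$ be the closed set of points having no neighbourhood on
which $\eta$ is integrable. Then $\eta$ is integrable on every compact set
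disjoint from $B$. Suppose that $B\neq\emptyset$.

\medskip\noindent{\bf Step 1: the choice of a point.}
Let $Y$ be the last member of the finite chain
$Z\supset\Sing Z\supset\Sing\Sing Z\supset\dots\supset\emptyset$ which
contains $B$. Some point $x\in B$ is a smooth point of $Y$. Since
$\codim Y>2p$, there is a coordinate ball $D$ centered at $x$ with
\[ B\cap\bar D\subset\{z'=0\},\qquad z':=(z_1,\dots,z_{2p+1}). \]
Taking $D$ small, we may also write $Z\cap D=\{f_1=\dots=f_m=0\}$, with
$f_i$ holomorphic on $D$ and $\phi:=\log\sum|f_i|^2\leq0$.

\medskip\noindent{\bf Step 2: the barrier.}
A monomial $dz_{i_1}\wedge\dots\wedge dz_{i_{2p}}$ must omit one of
$dz_1,\dots,dz_{2p+1}$. Hence each coefficient of $\eta$ is, up to sign, a
coefficient of $\eta\wedge dz_j$ for some $j\leq2p+1$. By Lemma \ref{cs}
and Lemma \ref{L} (ii), on $D\setminus Z$ we have
\[ |\eta|^2\leq C_1\sum_{j=1}^{2p+1}|\eta\wedge dz_j|^2
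   \leq C_2\,|\eta|\,L|z'|^2 . \]
Thus $|\eta|\leq C_2L|z'|^2$, while clearly $L|z|^2\leq C_3|\eta|$. For a
large constant $A$, the function $u:=A|z'|^2-|z|^2$ therefore satisfies
\[ Lu\geq|\eta|\ \text{ on } D\setminus Z,\qquad
   u=-|z|^2\ \text{ on } B\cap\bar D. \]
Let $C_0$ be as in Proposition \ref{cln}. Choose a ball
$V=\{|z|<r\}\subset D'$ and a number $0<\epsilon<r^2$, both so small that
$C_0(u+\epsilon)\leq2$ on $V$. The compact set
\[ E:=(\bar D\setminus V)\cap\{u\geq-\epsilon\} \]
is disjoint from $B$, so $\eta$ is integrable on $E$.

\medskip\noindent{\bf Step 3: the estimate.}
For $\delta>0$, put $w:=\max(u+\epsilon+\delta\phi,\,0)$. This function
vanishes near $Z\cap D$, and $w^3$ is of class $C^2$. By Lemma \ref{L} (i)
and (iii), $L(w^3)\geq3w^2|\eta|$. Moreover, $C_0w\leq2$ on $V$, and $w=0$
on $D\setminus(V\cup E)$. Proposition \ref{cln} gives
\[ 3\int_Vw^2|\eta|\;\leq\;C_0\int_Dw^3|\eta|\;\leq\;
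   2\int_Vw^2|\eta|+C_0\int_E(u+\epsilon)^3|\eta|. \]
The integral over $V$ is finite, since $w$ vanishes near $Z\cap\bar V$.
Subtract it and let $\delta$ decrease to $0$. By monotone convergence,
\[ \int_V\max(u+\epsilon,0)^2\,|\eta|\leq
   C_0\int_E(u+\epsilon)^3|\eta|<\infty. \]
As $u(x)=0$, the form $\eta$ is integrable near $x$. This contradicts
$x\in B$.
\end{proof}

\begin{remark}
The bound on the codimension is sharp for $p\geq1$. On $\mathbb H^n$, take
linear coordinates with $dz_{2j}=dz_{2j-1}^*$. The form
\[ (|z_1|^2+\dots+|z_{2p}|^2)^{-2p}\,dz_1\wedge\dots\wedge dz_{2p} \]
is closed and weakly positive outside of a subspace of codimension $2p$,
and is not locally integrable along it.
\end{remark}

\section{The Skoda--El Mir theorem on hypercomplex manifolds}\label{sec-sem}

\begin{proof}[Proof of Theorem \ref{sem}]
The statement is local. Take a coordinate ball $D$ with
$\int_D|\eta|<\infty$, such that $Z=\phi^{-1}(-\infty)$ around $\bar D$ for
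a plurisubharmonic function $\phi\leq0$. We show that $\6\tilde\eta=0$ on
$D'$.

For each $k\geq1$, the open set $\{\phi<-3k\}$ contains the compact set
$Z\cap\bar D$. Mollifying $\phi$ at a small enough scale, we get a smooth
plurisubharmonic function $\phi_k$ on $D$, with $\phi\leq\phi_k\leq0$ and
$\phi_k<-3k$ on $Z\cap D$. The functions $w_k:=3+\phi_k/k$ are at most $3$,
are negative near $Z\cap D$, and tend to $3$ at each point of
$D\setminus Z$.

Let $S_k:=D'\cap\{1\leq w_k\leq2\}$. By dominated convergence,
$\int_{S_k}|\eta|\to0$. By Lemma \ref{L}, the function $h=\max(w_k,0)^3$
satisfies $Lh\geq0$ everywhere, and $Lh\geq6H(\6w_k)$ on $S_k$. Proposition
\ref{cln} gives a bound independent of $k$:
\[ 6\int_{S_k}H(\6w_k)\leq27\,C_0\int_D|\eta|. \]
Lemma \ref{cs} now implies that
\begin{equation}\label{zero}
\left(\int_{S_k}|\eta\wedge\6w_k|\right)^2\leq
C\int_{S_k}|\eta|\cdot\int_{S_k}H(\6w_k)\longrightarrow0.
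\end{equation}

Take a smooth function $\chi:\R\to[0,1]$ with $\chi(t)=0$ for $t\leq1$ and
$\chi(t)=1$ for $t\geq2$. The forms $\chi(w_k)\eta$ are smooth on $D'$, and
converge to $\tilde\eta$ in $L^1(D')$. Their differentials
$\6(\chi(w_k)\eta)=\chi'(w_k)\,\6w_k\wedge\eta$ vanish outside of $S_k$,
and converge to $0$ in $L^1(D')$ by \eqref{zero}. Therefore
$\6\tilde\eta=0$ on $D'$.
\end{proof}

\begin{remark}
The monomorphism $\mathcal V_{p,p}$ of \cite{V3} played no part above, but
the properties for which it was introduced also follow from \eqref{P} and
\eqref{closed}. Suppose that $M$ carries a holomorphic form $\Phi$ equal to
$\Omega^n$ times a positive function. Let $R$ be the homomorphism of
exterior algebras with $R(\xi)=\xi$ and $R(\bar\xi)=\xi^*$ for
$\xi\in\Lambda^{1,0}$. Up to a constant, $\mathcal V_{p,p}$ is defined by
\[ \mathcal V_{p,p}(\eta)\wedge\alpha=
   (-\sqrt{-1})^q\,\eta\wedge R(\alpha)\wedge\bar\Phi,
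   \qquad\alpha\in\Lambda^{q,q}. \]
It is injective, since $R(\Lambda^{q,q})=\Lambda^{2q,0}$. By \eqref{P}, it
takes weakly positive forms to weakly positive $(n+p,n+p)$-forms. By
\eqref{closed}, $R$ commutes with $\6$. Stokes' theorem then shows that
$\6\mathcal V_{p,p}(\eta)=0$ exactly when $\6\eta=0$.
\end{remark}

{\small
\begin{thebibliography}{DEE}

\bibitem[AV]{AV} S. Alesker, M. Verbitsky,
{\em Plurisubharmonic functions on hypercomplex manifolds and
HKT-geometry}, J. Geom. Anal. 16 (2006), 375--399; arXiv:math/0510140.

\bibitem[DEE]{DEE} K. Dabbek, F. Elkhadhra, H. El Mir,
{\em Extension of plurisubharmonic currents},
Math. Z. 245 (2003), 455--481.

\bibitem[D]{D} J.-P. Demailly,
{\em $L^2$ vanishing theorems for positive line bundles and adjunction
theory}, Lecture Notes in Math. 1646, Springer, 1996, 1--97;
arXiv:alg-geom/9410022.

\bibitem[DS]{DS} T.-C. Dinh, N. Sibony,
{\em Pull-back of currents by holomorphic maps},
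Manuscripta Math. 123 (2007), 357--371; arXiv:math/0606248.

\bibitem[E]{E} H. El Mir,
{\em Sur le prolongement des courants positifs ferm\'es},
Acta Math. 153 (1984), 1--45.

\bibitem[FS]{FS} J. E. Forn\ae ss, N. Sibony,
{\em Oka's inequality for currents and applications},
Math. Ann. 301 (1995), 399--419.

\bibitem[Sib]{Sib} N. Sibony,
{\em Quelques probl\`emes de prolongement de courants en analyse complexe},
Duke Math. J. 52 (1985), 157--197.

\bibitem[Sk]{Sk} H. Skoda,
{\em Prolongement des courants positifs ferm\'es de masse finie},
Invent. Math. 66 (1982), 361--376.

\bibitem[V1]{V1} M. Verbitsky,
{\em Hyperholomorphic connections on coherent sheaves and stability},
arXiv:math/0107182.

\bibitem[V2]{V2} M. Verbitsky,
{\em Plurisubharmonic functions in calibrated geometry and $q$-convexity},
arXiv:0712.4036.

\bibitem[V3]{V3} M. Verbitsky,
{\em Positive forms on hyperk\"ahler manifolds},
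Osaka J. Math. 47 (2010), 353--384; arXiv:0801.1899.

\bibitem[W]{W} B. White,
{\em Controlling area blow-up in minimal or bounded mean curvature
varieties}, J. Differential Geom. 102 (2016), 501--535; arXiv:1207.3448.

\end{thebibliography}
}

\end{document}
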